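\documentclass[12pt, reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\FF}{\mathfrak{F}}

\begin{document}
\title[Unsatisfied Edges in Planar Ground States]
{Unsatisfied Edges in Planar Spin Glass Ground States:
a Short Proof of Non-Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berger and Tessler that, in a
translation invariant ground state of the Edwards-Anderson spin glass on the
square lattice, the unsatisfied dual edges do not percolate. The proof uses
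neither mass transport, nor ergodic theory, nor a classification of trees by
their ends. It applies to i.i.d.\ couplings with an arbitrary distribution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
In a ground state of a planar spin glass the unsatisfied dual edges form a
forest. The principal spin glass result of Tessler's thesis
\cite[Subsections 3.3 and 3.4]{T}, obtained jointly with Berger, says that
under translation invariance all the trees of this forest are finite. We
reprove it in two parts.

Section \ref{sec:forests} is about translation invariant forests in general.
Suppose that such a forest has finitely many infinite trees, and that its
paths make no long detours. An infinite tree would pass close to finitely many
marked points on the boundary of a large square. Lacking detours, it would
have to follow that boundary all the way around, and a tree cannot do this.

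Section \ref{sec:spin} checks the two hypotheses for the unsatisfied edges.
Both come from comparing unsatisfied paths with one cycle of linear weight.

\subsection{Lattice Notation}
The \emph{primal} lattice $\BZ^2$ and the \emph{dual} lattice
$\BZ^2+(\frac12,\frac12)$ are drawn in the plane, and
$\Lambda_n=[-n,n]^2\subset\BR^2$. Translations are by vectors of $\BZ^2$.
Paths and cycles are simple, while walks may repeat vertices and edges. The
\emph{length} of a path is its number of edges. For a set $B$ of primal
vertices, $\partial B$ is the set of primal edges with exactly one endpoint in
$B$.

We use one standard fact about planar duality \cite[Proposition 11.2]{G}: if
$B$ is finite and connected, then the edges dual to $\partial B$ contain a
cycle which surrounds $B$.

\section{Translation Invariant Forests in the Planar Lattice}
\label{sec:forests}

\subsection{Background}
The plane is not quasi-isometric to a tree, because two distant points can be
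joined by two routes that are far apart in the middle (compare the bottleneck
criterion of \cite{M}). This section puts that familiar argument in a form
suited to random forests.

\subsection{Main Result}

\begin{proposition}\label{prop:forest}
Let $\FF$ be a random forest in the dual lattice, with a translation invariant
law. Assume that
\begin{enumerate}
\item[(i)] almost surely $\FF$ has finitely many infinite components;
\item[(ii)] there is an integer $L\ge1$ such that, with probability tending
to $1$ as $n\to\infty$, every path of $\FF$ with both endpoints in $\Lambda_n$
is contained in $\Lambda_{Ln}$.
\end{enumerate}
Then almost surely $\FF$ has no infinite component.
\end{proposition}

\begin{proof}
Fix $n$, and call $z\in\BZ^2$ \emph{regular} if
\begin{enumerate}
\item[(a)] every infinite component of $\FF$ meets $z+\Lambda_n$, and
\item[(b)] every path of $\FF$ with both endpoints in $z+\Lambda_{2n}$ is
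contained in $z+\Lambda_{2Ln}$.
\end{enumerate}
The probability $q_n$ that $z$ is not regular does not depend on $z$. Finitely
many components all meet every sufficiently large square $\Lambda_n$, so (i)
and (ii) give $q_n\to0$.

Put $N=(2L+1)n$, and let $Z$ consist of the $8(2L+1)$ points of $n\BZ^2$ on
the boundary of $\Lambda_N$. We claim that if all points of $Z$ are regular,
then there is no infinite component. The probability of an infinite component
is then at most $8(2L+1)q_n$ for every $n$, and so it is $0$.

Suppose that all points of $Z$ are regular and that $T$ is an infinite
component. By (a), for each $z\in Z$ we can choose a vertex $v_z$ of $T$ in
$z+\Lambda_n$. If $z,z'\in Z$ are consecutive along the square, then
$v_z,v_{z'}\in z+\Lambda_{2n}$. By (b), the path of $T$ between these two
vertices lies in $z+\Lambda_{2Ln}$.

Concatenate these paths along the upper half of the square, to obtain a walk
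in $T$ from $u=v_{(-N,0)}$ to $v=v_{(N,0)}$. Every point of that half is at
$\ell_\infty$-distance at least $N>2Ln$ from $\{0\}\times(-\infty,0]$, so the
walk avoids this half-axis. In the same way, the lower half of the square gives
a walk in $T$ from $u$ to $v$ which avoids $\{0\}\times[0,\infty)$.

In a tree, the path between two vertices is contained in every walk between
them. Hence the path from $u$ to $v$ avoids the whole vertical axis. This is
impossible, since $u$ lies to the left of the axis and $v$ to its right.
\end{proof}

\section{The Planar Spin Glass}\label{sec:spin}

\subsection{Background}
The model was introduced in \cite{EA}; see \cite{NS,ADNS} for rigorous work on
its ground states in two dimensions. The proof of non-percolation in \cite{T}
sorts the infinite trees by their number of ends. Three or more ends are
excluded by the argument of Burton and Keane \cite{BK}, and two ends by
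comparing volume with boundary. One end is the hard case. There, mass transport
and an estimate on subcritical percolation are combined in a sum over scales,
which shows that the unsatisfied paths joining boundary points of a square have
superlinear expected weight. Berger and Tessler \cite{BT} later extended the
theorem to low positive temperatures, for Gaussian couplings, with the same
three cases and again with a sum over scales. We treat only zero temperature.

Two ideas of \cite{T,BT} remain in our proof: unsatisfied paths are compared
with a surrounding contour, and weights are controlled by a Peierls-type union
bound. Lemma \ref{lem:exchange} is the classical optimality property of minimum
$T$-joins \cite{EJ}, and the relation between such matching problems and planar
ground states goes back to \cite{BMRU}. Lemma \ref{lem:cycle} uses the standard
way of obtaining disjoint cuts from the level sets of a distance. The
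simplification comes from feeding these tools into Proposition
\ref{prop:forest}, which treats all infinite trees together and at a single
scale.

\subsection{Preliminaries}
Each primal edge $e=\{x,y\}$ carries a real \emph{coupling} $J_e$. Given spins
$\sigma\in\{-1,1\}^{\BZ^2}$, the \emph{value} of $e$ is
$w_e=J_e\sigma_x\sigma_y$. A dual edge has the coupling and the value of the
primal edge it crosses. The \emph{weight} of a finite set of edges $S$ is
\[
W(S)=\sum_{e\in S}|J_e|.
\]

\begin{defn}
The configuration $\sigma$ is a \emph{ground state} for $J$ if no flip of
finitely many spins lowers the energy, that is, if
$\sum_{e\in\partial B}w_e\ge0$ for every finite $B\subset\BZ^2$. We then call
$\{\sigma,-\sigma\}$ a \emph{ground state pair}, or \emph{GSP}. An edge is
\emph{unsatisfied} if its value is negative, and $\FF$ denotes the graph formed
by the unsatisfied dual edges.
\end{defn}

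The values, and hence $\FF$, depend only on $J$ and the GSP. Taking $B$ to be
the set of vertices surrounded by a dual cycle $\gamma$, we get
\begin{equation}\label{eq:gs}
\sum_{e\in\gamma}w_e\ge0\qquad\text{for every dual cycle }\gamma.
\end{equation}
In particular $\FF$ is a forest.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Consider a translation invariant joint distribution of couplings $J$ and of a
GSP for $J$, under which the couplings are i.i.d. Then almost surely every
connected component of $\FF$ is a finite tree.
\end{theorem}

In \cite{T} the law of a coupling is continuous, symmetric and supported on the
whole line. Here it is arbitrary. It may have atoms, as in the $\pm J$ model,
and it need not have any finite moment.

\subsection{Geometry of the Unsatisfied Forest}
The first lemma says that unsatisfied paths are the lightest way of pairing up
their endpoints.

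\begin{lemma}\label{lem:exchange}
Let $P_1,\dots,P_k$ be edge-disjoint finite paths of $\FF$, and let $H$ be a
finite set of dual edges. Suppose that the $2k$ endpoints can be split into $k$
pairs, each joined by a path in $H$. Then $\sum_i W(P_i)\le W(H)$.
\end{lemma}

\begin{proof}
Let $P=\bigcup_iP_i$, and let $Q\subseteq H$ be the set of edges used by an odd
number of the $k$ joining paths. The sets $P$ and $Q$ have the same vertices of
odd degree, so $P\triangle Q$ is an edge-disjoint union of cycles. Since
$w_e=-|J_e|$ on $P$ and $w_e\le|J_e|$ everywhere, \eqref{eq:gs} gives
\[
0\le\sum_{e\in P\triangle Q}w_e\le W(Q\setminus P)-W(P\setminus Q)=W(Q)-W(P).
\qedhere
\]
\end{proof}

We need a single estimate on the couplings. Choose $0<\delta<M$ so that
\[
\BP\big(0<|J_e|<\delta\ \text{ or }\ |J_e|>M\big)\le\tfrac1{100}.
\]
Call an edge \emph{bad} if this event occurs, and \emph{good} otherwise. Let
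$R_n$ be the event that every primal or dual path which starts in
$\Lambda_{2n}$ and has length $\ell\ge n/2$ contains at least $\ell/2$ good
edges. A given path of length $\ell$ violates this with probability at most
$2^\ell100^{-\ell/2}=5^{-\ell}$. Therefore
\[
\BP(R_n^c)\le2(4n+1)^2\sum_{\ell\ge n/2}4^\ell\,5^{-\ell}.
\]
This is summable in $n$, so almost surely $R_n$ holds for all large $n$.

A good edge of $\FF$ has a nonzero coupling, and hence weight at least
$\delta$. So on $R_n$, every path $P$ of $\FF$ which starts in $\Lambda_{2n}$
and has length $\ell\ge n/2$ satisfies
\begin{equation}\label{eq:lower}
W(P)\ge\delta\ell/2.
\end{equation}

The same event provides a light contour. (When $|J_e|$ has a finite mean, the
boundary of a square would serve, by the law of large numbers. The next lemma
is needed only for heavy tails.)

\begin{lemma}\label{lem:cycle}
On $R_n$ there is a dual cycle $\Gamma_n\subset\Lambda_{2n}$ which surrounds
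$\Lambda_n$ and satisfies $W(\Gamma_n)\le64Mn$.
\end{lemma}

\begin{proof}
For an integer $k\ge0$, let $B_k$ be the set of primal vertices that can be
reached from $\Lambda_n$ by a primal path with at most $k$ good edges. It is
connected and contains $\Lambda_n\cap\BZ^2$. Every edge of $\partial B_k$ is
good and has both endpoints in $B_{k+1}$. Thus the sets $\partial B_k$ are
pairwise disjoint.

A path from $\Lambda_n$ which leaves $\Lambda_{2n-1}$ has length at least $n$,
and so has at least $n/2$ good edges. Hence $B_k\subset\Lambda_{2n-1}$ for
$0\le k<n/2$. There are at least $n/2$ such values of $k$, and fewer than
$32n^2$ primal edges touch $\Lambda_{2n-1}$. For one of these values, then,
$|\partial B_k|\le64n$. Let $\Gamma_n$ be a cycle of edges dual to
$\partial B_k$ which surrounds $B_k$. It lies in $\Lambda_{2n}$, it surrounds
$\Lambda_n$, and each of its edges has weight at most $M$.
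\end{proof}

The last two lemmas are the hypotheses of Proposition \ref{prop:forest}.

\begin{lemma}\label{lem:finite}
Almost surely $\FF$ has finitely many infinite components.
\end{lemma}

\begin{proof}
Let $K$ be even, and suppose that $\FF$ has at least $K$ infinite components.
Choose an infinite path in each of $K$ of them, and an integer $r$ such that
all these paths start in $\Lambda_r$. Let $E_r$ be the set of dual edges
contained in $\Lambda_r$.

Take $n\ge2r$ for which $R_n$ holds, and stop each path at its first visit to
$\Gamma_n$. The stopped paths have length at least $n-r\ge n/2$, so by
\eqref{eq:lower} each has weight at least $\delta n/4$. As $K$ is even, their
first vertices can be joined in pairs within $E_r$, and their last vertices
within $\Gamma_n$. Lemma \ref{lem:exchange} gives
\[
K\delta n/4\le W(E_r)+64Mn.
\]
Dividing by $n$ and letting $n\to\infty$, we find that $K\le256M/\delta$.
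\end{proof}

\begin{lemma}\label{lem:detour}
Let $L\ge2+128M/\delta$ be an integer. On $R_n$, every path of $\FF$ with both
endpoints in $\Lambda_n$ is contained in $\Lambda_{Ln}$.
\end{lemma}

\begin{proof}
If the path does not meet $\Gamma_n$, it stays inside $\Gamma_n$, and hence in
$\Lambda_{2n}$. Otherwise let $P$ be its part between its first and last visits
to $\Gamma_n$. The rest of the path is again in $\Lambda_{2n}$. Lemma
\ref{lem:exchange}, with $k=1$ and $H=\Gamma_n$, gives $W(P)\le64Mn$. By
\eqref{eq:lower}, the length of $P$ is either smaller than $n/2$ or at most
$128Mn/\delta$, and so is at most $(L-2)n$. Since $P$ starts in $\Lambda_{2n}$,
it stays in $\Lambda_{Ln}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The graph $\FF$ is a forest with a translation invariant law. Lemma
\ref{lem:finite} is hypothesis (i) of Proposition \ref{prop:forest}. Lemma
\ref{lem:detour}, together with $\BP(R_n)\to1$, gives hypothesis (ii). Hence
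almost surely $\FF$ has no infinite component.
\end{proof}

\begin{rmk}
As observed in \cite{T}, the forest is far from empty when the couplings take
both signs. A unit square whose four couplings have a negative product has an
unsatisfied side under every choice of spins, and such squares have positive
density.
\end{rmk}

\end{document}
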